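# A short proof of the two stars theorem for multivariate BV spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A. Brudnyi and Yu. Brudnyi proved that their multivariate BV space $V$ has an atomic predual $U$, and that $U$ is the dual of the closure $v$ of the smooth functions in $V$. Hence $v^{**}=V$ isometrically. We give a short self-contained proof for their full range of parameters. The difficult step is to show that every functional on $v$ comes from $U$. We do this by using the Hahn–Banach theorem to split the functional into a small-cube part and a large-cube part. Testing on a single smooth function shows that the first part has small norm. No weak\* compactness and no representing measures are needed.

## 1. Introduction

### Definitions

Scalars are real. Fix integers $d,k\ge1$, a number $\lambda\in\mathbb R$, and exponents $1\le p\le\infty$ and $1<q\le\infty$, with conjugates $p',q'$. Put
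$$s=d\Big(\lambda+\frac1p-\frac1q\Big).$$
A *cube* is a closed nondegenerate axis-parallel cube contained in $Q_0=[0,1]^d$. A *packing* is a finite family of cubes with disjoint interiors. A function on $Q_0$ is *smooth* if it is the restriction of a function in $C^\infty(\mathbb R^d)$. Let $\mathcal P$ be the space of polynomials of degree at most $k-1$, and write $\langle f,h\rangle=\int_{Q_0}fh\,dx$.

Let $X=L_q(Q_0)/\mathcal P$. For $f\in X$, a cube $Q$ and a packing $\pi$, set
$$e_Q(f)=|Q|^{-\lambda}\inf_{m\in\mathcal P}\|f-m\|_{L_q(Q)},\qquad e_\pi(f)=\big\|(e_Q(f))_{Q\in\pi}\big\|_{\ell_p},\qquad \|f\|_V=\sup_\pi e_\pi(f).$$
Then $V=\{f\in X:\|f\|_V<\infty\}$, and $v$ is the closure in $V$ of the smooth functions that belong to $V$. Note that $\|f\|_X=e_{Q_0}(f)\le\|f\|_V$.

An *atom* on $Q$ is a function $a\in L_{q'}(Q_0)$ that vanishes outside $Q$, is orthogonal to $\mathcal P$, and satisfies $\|a\|_{q'}\le|Q|^{-\lambda}$. A *chain* on a packing $\pi$ is an expression $b=\sum_{Q\in\pi}c_Qa_Q$, where $c_Q\in\mathbb R$ and $a_Q$ is an atom on $Q$. Its *cost* is $[b]=\|(c_Q)\|_{\ell_{p'}}$. On the linear span of the atoms define
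$$\|h\|_U=\inf\Big\{\sum_j[b_j]:\ h=\sum_j b_j\text{ is a finite sum of chains}\Big\}.$$
The space $U$ is the completion of this span. These are the spaces $V_\kappa$, $\mathrm v_\kappa$ and $U_\kappa$ of [1].

**Theorem** (Brudnyi–Brudnyi [1, Theorems 2.6 and 2.7, Corollary 2.8]).

**(a)** *Let $1\le p\le\infty$, $1<q\le\infty$ and $s\le k$. Then $\|\cdot\|_U$ is a norm, and $f\mapsto\langle f,\cdot\rangle$ defines an isometric isomorphism of $V$ onto $U^*$.*

**(b)** *Let $1<p\le\infty$, $1<q<\infty$ and $s<k$. Then*
$$J:U\to v^*,\qquad (Ju)(g)=\langle g,u\rangle,$$
*is an isometric isomorphism. Consequently $J^*$ is an isometric isomorphism of $v^{**}$ onto $V$ that acts as the identity on $v$.*

In (b) the pairing is extended to $V\times U$ by continuity, using (a).

### Previous proofs

Classical results of this type are due to de Leeuw [5] for Hölder spaces, to Coifman and Weiss [3] for VMO and $H^1$, and to Kislyakov [9] for functions of bounded $p$-variation. Dafni, Hytönen, Korte and Yue [4] constructed an atomic predual of the John–Nirenberg space $JN_p$. Variants of $V$ defined by pointwise suprema are announced in [1] and studied in [2]; we do not treat them here.

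The only proof of (b) in full generality that I know is the one in [1, §6]. Its difficulty lies in the surjectivity of $J$, which is proved in three stages.

1. The norm closure of the set of chains of cost at most one is shown to be weak\* compact in $v^*$. This requires diagonal extractions for the cubes, the atoms and the coefficients, and an analysis of cubes that degenerate.
2. A functional on $v$ is represented by a measure on this compact set, and the representation is extended to $V$.
3. The extension is shown to be weak\* continuous, using metrizability, dominated convergence and the Krein–Šmulian theorem.

For $p=\infty$ a different compact set is used.

There is also an abstract approach. Perfekt [10] proves biduality when the norm is a supremum over a locally compact family of operators and the small space is defined by vanishing at infinity. He represents a functional by a vector measure and truncates that measure to compact sets. Atomic preduals and further variants are developed in [6, 7]. This approach suits the case $p=\infty$. For $p<\infty$ it does not apply directly with packings as indices: a packing can keep one fixed cube $Q$ while its other cubes shrink and multiply, and then $e_\pi(g)\ge e_Q(g)$ need not tend to zero, even for smooth $g$.

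### What is new

The new contribution is the proof of surjectivity in Section 4. The three stages above are replaced by Lemma 2, an elementary estimate for two seminorms. The argument treats all $1<p\le\infty$ together and puts no topology on cubes, packings or atoms. It also removes the vector measures from the density step in Perfekt's proof (Section 5.2).

Apart from elementary real analysis, the whole proof uses only the Hahn–Banach theorem and the duality of Lebesgue spaces. No result from the references is assumed.

Several ideas are borrowed. Section 2 is the usual atomic duality argument [1, 3, 4]. Section 3 streamlines the dilation and mollification used in [1] and [6]. The plan of showing that $X^*$ has dense image in $v^*$ is the one followed in [10]. The use of an almost norming vector in Lemma 2 is modelled on the proof that Hahn–Banach extensions from an $M$-ideal are unique [8, Chapter I].

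## 2. Proof of (a)

Let $H=\{h\in L_{q'}(Q_0):h\perp\mathcal P\}$, with the $L_{q'}$ norm. Since $\mathcal P$ is finite-dimensional, the standard duality between subspaces and quotients gives the isometric identifications
$$H^*=X\quad(1<q\le\infty),\qquad X^*=H\quad(1<q<\infty).\tag{1}$$
Every atom lies in $H$, and every $h\in H$ is $\|h\|_{q'}$ times an atom on $Q_0$. So the atoms span exactly $H$, and
$$\|h\|_U\le\|h\|_{q'}.\tag{2}$$

Let $f\in X$. The first identity in (1), applied on a cube $Q$ in place of $Q_0$, says that $e_Q(f)$ is the supremum of $\langle f,a\rangle$ over the atoms $a$ on $Q$. By the duality of $\ell_p$ and $\ell_{p'}$, it follows that $e_\pi(f)$ is the supremum of $\langle f,b\rangle$ over the chains $b$ on $\pi$ with $[b]\le1$. Hence, for $0\le C<\infty$, we have $\|f\|_V\le C$ if and only if $|\langle f,b\rangle|\le C[b]$ for all chains $b$. By the definition of $\|\cdot\|_U$, this means
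$$\|f\|_V\le C\quad\Longleftrightarrow\quad|\langle f,h\rangle|\le C\|h\|_U\ \text{ for all }h\in H.\tag{3}$$

Thus $V$ embeds isometrically in $U^*$. Conversely, by (2) and (1), each element of $U^*$ is given on $H$ by some $f\in X$. Then $f\in V$ by (3). So $U^*=V$.

Now let $g$ be smooth. Taylor's formula gives
$$e_Q(g)\le C_g|Q|^{-\lambda+k/d+1/q}=C_g|Q|^{(k-s)/d}\,|Q|^{1/p}.$$
The volumes of the cubes in a packing sum to at most $1$. Since $s\le k$, we obtain
$$e_\pi(g)\le C_g\,\delta^{(k-s)/d}\qquad\text{if }|Q|\le\delta\text{ for all }Q\in\pi.\tag{4}$$
Taking $\delta=1$ shows that every smooth function belongs to $V$. If $h\in H$ and $\|h\|_U=0$, then by (3) $h$ is orthogonal to all smooth functions, so $h=0$. Thus $\|\cdot\|_U$ is a norm. ∎

## 3. The map $J$ is an isometry

**Lemma 1.** *If $1<q<\infty$ and $s\le k$, then $\|Ju\|_{v^*}=\|u\|_U$ for all $u\in U$.*

*Proof.* Fix a nonnegative $\rho\in C_c^\infty((0,1)^d)$ with integral $1$. For $0<r<1$ and $y\in Q_0$, let
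$$A_y(x)=rx+(1-r)y.$$
By convexity, $A_y$ maps $Q_0$ into itself. For $f\in L_q(Q_0)$ and $x\in Q_0$, put
$$f_r(x)=\int_{Q_0}f(A_yx)\rho(y)\,dy=(1-r)^{-d}\int_{Q_0}f(z)\,\rho\Big(\frac{z-rx}{1-r}\Big)\,dz.$$
The second formula shows that $f_r$ is smooth. The first shows that $\|f_r\|_q\le r^{-d/q}\|f\|_q$, and that $f_r\to f$ uniformly as $r\to1$ when $f$ is continuous. By density, $f_r\to f$ in $L_q$ for every $f\in L_q$.

Suppose now that $\|f\|_V\le1$. The map $A_y$ takes packings to packings, and composition with it maps $\mathcal P$ onto $\mathcal P$. A change of variables gives
$$e_Q(f\circ A_y)=r^\gamma e_{A_yQ}(f),\qquad\gamma=d(\lambda-1/q).$$
Hence $\|f\circ A_y\|_V\le r^\gamma$. By Fubini's theorem and (3),
$$|\langle f_r,h\rangle|\le\int_{Q_0}|\langle f\circ A_y,h\rangle|\,\rho(y)\,dy\le r^\gamma\|h\|_U\qquad(h\in H).$$
So $\|f_r\|_V\le r^\gamma$, again by (3). Since $f_r\in v$, every $h\in H$ satisfies
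$$\langle f,h\rangle=\lim_{r\to1}\langle f_r,h\rangle\le\|Jh\|_{v^*}.$$

Take the supremum over the unit ball of $V=U^*$. By the Hahn–Banach theorem this gives $\|h\|_U\le\|Jh\|_{v^*}$. On the other hand, $J$ is a contraction by (3). As $H$ is dense in $U$, the lemma follows. ∎

## 4. The map $J$ is onto

For real $x,y$, write $|(x,y)|_p$ for the $\ell_p$ norm of the pair.

**Lemma 2.** *Let $1<p\le\infty$ and $0<\varepsilon<1/2$. Let $S$ and $L$ be seminorms on a normed space $E$ such that*
$$\max\{S(f),L(f)\}\le\|f\|\le\big|(S(f),L(f))\big|_p\qquad(f\in E).\tag{5}$$
*Let $\varphi\in E^*$ have norm $1$, and suppose that some $g\in E$ satisfies*
$$\|g\|\le1,\qquad\varphi(g)\ge1-\varepsilon,\qquad S(g)\le\varepsilon.$$
*Then there is a linear functional $\eta$ on $E$ with $|\eta|\le L$ and $\|\varphi-\eta\|\le(2p'\varepsilon)^{1/p'}$.*

*Proof.* On the diagonal of $E\times E$, the functional $(f,f)\mapsto\varphi(f)$ is dominated by the seminorm $(f_1,f_2)\mapsto|(S(f_1),L(f_2))|_p$. Extend it to $E\times E$ by the Hahn–Banach theorem. This gives linear functionals $\sigma,\eta$ on $E$ such that
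$$\varphi=\sigma+\eta,\qquad\sigma(f_1)+\eta(f_2)\le\big|(S(f_1),L(f_2))\big|_p\quad(f_1,f_2\in E).\tag{6}$$
In particular, $|\sigma|\le S$ and $|\eta|\le L$. Put
$$\alpha=\sup_{S(f)\le1}\sigma(f),\qquad\beta=\sup_{L(f)\le1}\eta(f).$$
By (6), $x\alpha+y\beta\le|(x,y)|_p$ for all $x,y\ge0$. Since $p'<\infty$, this says that
$$\alpha^{p'}+\beta^{p'}\le1.$$

Now test on $g$. Because $L(g)\le1$,
$$\beta\ge\eta(g)=\varphi(g)-\sigma(g)\ge1-2\varepsilon.$$
Because $S\le\|\cdot\|$, we have $\|\sigma\|\le\alpha$. Therefore
$$\|\varphi-\eta\|^{p'}\le\alpha^{p'}\le1-(1-2\varepsilon)^{p'}\le2p'\varepsilon.\qquad∎$$

**Lemma 3.** *If $p>1$ and $s<k$, then the functionals on $v$ that are bounded for $\|\cdot\|_X$ are norm dense in $v^*$.*

*Proof.* For $0<\delta<1$, define two seminorms on $v$:
$$S_\delta(f)=\sup\{e_\pi(f):|Q|\le\delta\text{ for all }Q\in\pi\},$$
$$L_\delta(f)=\sup\{e_\pi(f):|Q|>\delta\text{ for all }Q\in\pi\}.$$
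Every packing splits into one packing of each kind, possibly empty, so these seminorms satisfy (5). A packing of the second kind has at most $1/\delta$ cubes, and each of them has $e_Q(f)\le\delta^{-|\lambda|}\|f\|_X$. Hence
$$L_\delta(f)\le\delta^{-1-|\lambda|}\|f\|_X.\tag{7}$$

Let $\varphi\in v^*$ have norm $1$, and let $0<\varepsilon<1/2$. Smooth functions are dense in $v$, so there is a smooth $g$ with $\|g\|_V\le1$ and $\varphi(g)\ge1-\varepsilon$. Since $s<k$, estimate (4) provides a $\delta$ with $S_\delta(g)\le\varepsilon$.

Lemma 2 now gives a functional $\eta$ with $|\eta|\le L_\delta$ and $\|\varphi-\eta\|_{v^*}\le(2p'\varepsilon)^{1/p'}$. By (7), $\eta$ is bounded for $\|\cdot\|_X$. Since $\varepsilon$ is arbitrary, the lemma follows. ∎

**Proof of (b).** A functional on $v$ that is bounded for $\|\cdot\|_X$ extends to $X$ by the Hahn–Banach theorem. By (1), it therefore equals $Jh$ for some $h\in H$. So $J$ has dense range, by Lemma 3. The range is also closed, because $U$ is complete and $J$ is an isometry by Lemma 1. Thus $J$ is onto.

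Its adjoint $J^*:v^{**}\to U^*=V$ is then an isometric isomorphism. For $g\in v\subset v^{**}$ we have $(J^*g)(u)=(Ju)(g)=\langle g,u\rangle$, so $J^*g=g$. ∎

This completes the proof of the theorem.

## 5. Complements

Nothing in this section is needed for the proof above.

### 5.1. The structure of $U$

The remaining assertions of [1, Theorem 2.5] are immediate. Since $q'<\infty$, the space $H$ is separable, so $U$ is separable by (2). If $h\in H$ and $\|h\|_U<1$, then by definition $h$ is a convex combination of chains of cost at most $1$. Hence the closed unit ball of $U$ is the closed convex hull of these chains.

### 5.2. Perfekt's setting

In [10], a space continuously contained in a Banach space $Z$ is normed by $\sup_{T\in\mathcal L}\|Tx\|$. Here $\mathcal L$ is a locally compact family of bounded operators from $Z$ to a Banach space, and $T\mapsto Tx$ is continuous for each $x\in Z$. The small space $M_0$ consists of those $x$ for which $\|Tx\|$ vanishes at infinity.

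Let $L$ and $S$ be the suprema over a compact set $K\subset\mathcal L$ and over its complement. Then (5) holds with $p=\infty$, and $L$ is bounded on $Z$ by the uniform boundedness principle. Given $g\in M_0$ and $\varepsilon>0$, we can choose $K$ so that $S(g)\le\varepsilon$. Lemma 2 therefore shows that $Z^*$ has dense image in $M_0^*$. This is the step of the biduality theorem that [10] proves with vector measures.

### 5.3. An endpoint

The same argument reaches a case outside the range of [1, Theorem 2.7]. A counterpart with pointwise atoms is announced in [1, Theorem 2.11].

**Proposition.** *The conclusion of (b) also holds when $q=\infty$, $\lambda>0$, $1<p\le\infty$ and $s<k$.*

*Proof.* In the proof of Lemma 1 we now have $\|f_r\|_\infty\le\|f\|_\infty$ and $f_r\to f$ in $L_1$. Hence $\langle f_r,h\rangle\to\langle f,h\rangle$ for all $h\in L_1$, and that proof shows that $J$ is an isometry. By Lemma 3, it remains to approximate the restriction to $v$ of any $\eta\in X^*=H^{**}$ by elements of $J(H)$.

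Cut $Q_0$ into $n^d$ equal cubes. The unit ball $B$ of $V$ is bounded in $X$, and it lies within $X$-distance $n^{-d\lambda}$ of the finite-dimensional space of functions that agree with an element of $\mathcal P$ on each of these cubes. Since $\lambda>0$, the ball $B$ is totally bounded in $X$.

Choose a finite $\varepsilon$-net $f_1,\dots,f_N$ for $B$ in $X$. By Goldstine's theorem there is $h\in H$ with $\|h\|_1\le\|\eta\|_{X^*}$ and $|\langle f_i,h\rangle-\eta(f_i)|\le\varepsilon$ for all $i$. Then
$$\|Jh-\eta|_v\|_{v^*}\le(1+2\|\eta\|_{X^*})\,\varepsilon.\qquad∎$$

### 5.4. The hypothesis $p>1$ cannot be dropped

Take $d=k=p=1$, $q=2$ and $\lambda=0$. Then $s=1/2<k$, so all the other hypotheses of (b) hold.

Fix $g\in C_c^\infty(0,1)$ with $\int g=0$ and $\|g\|_2=1$. Let $I_1,I_2,\dots$ be disjoint nondegenerate closed intervals in $[0,1]$, and let $g_j$ be the affine copy of $g$ on $I_j$ with $\|g_j\|_2=1$. Each $g_j$ is an atom on $I_j$.

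In any packing, the intervals contained in $I_j$ contribute at most $\|g\|_V$ to $e_\pi(g_j)$, by scaling. At most two other intervals overlap $I_j$, and each contributes at most $1$. So $\|g_j\|_V\le C:=\|g\|_V+2$.

For $A\subset\mathbb N$, put $\varphi_A(f)=\sum_{j\in A}\langle f,g_j\rangle$. Then
$$|\varphi_A(f)|\le\sum_je_{I_j}(f)\le\|f\|_V,\qquad\varphi_A(g_j)=\mathbf 1_A(j).$$
The functionals $\varphi_A$ thus form an uncountable subset of $v^*$ with mutual distances at least $1/C$. Hence $v^*$ is not separable, and so it is not isomorphic to $U$.
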